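\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathscr{F}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\oo}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Inequalities for the Bernoulli constant]{Faber-Krahn and Brunn-Minkowski inequalities for the Bernoulli constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that balls are the only minimizers of the Bernoulli constant of the $p$-Laplacian among convex domains of given volume, in every dimension and for every $p>1$. This answers the question of Flucher and Rumpf for convex domains, as conjectured by Bianchini and Salani, and strengthens their Urysohn type inequality. We also extend their Brunn-Minkowski inequality from convex domains of class $C^1$ to arbitrary bounded open sets. Finally, we show that the volume inequality can fail without convexity.
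\end{abstract}

\maketitle

\section{Introduction}
Bernoulli problems appear in the study of ideal fluids, of electrochemical machining and of insulation. In the interior problem the outer plate of a condenser is given, and the inner plate has to be shaped so that the field has a prescribed constant intensity on it.

In what follows $N\ge2$, $1<p<\infty$ and $\Delta_pu=\operatorname{div}(|Du|^{p-2}Du)$. Open sets are always nonempty.

\medskip
\emph{The interior Bernoulli problem}

\noindent The data are a bounded open set $\oo\subset\rn$ and a number $\tau>0$. The unknowns are an open set $K$, with $\overline K\subset\oo$, and a function $u$ satisfying
\begin{equation}\label{Bint}
\begin{cases}
\Delta_p u=0,\quad 0<u<1 &\text{in }\oo\setminus\overline K,\\
u=0 &\text{on }\bd\oo,\\
u=1,\quad |Du|=\tau &\text{on }\bd K.
\end{cases}
\end{equation}

\medskip
\emph{The Bernoulli constant}

\noindent Relaxing the equation to $\Delta_pu\ge0$ and the last condition to $|Du|\le\tau$, one obtains the class $\F(\oo,\tau)$ of subsolutions (see \S\ref{subsol}). The Bernoulli constant of $\oo$ is
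\begin{equation}\label{defLa}
\La(\oo)=\inf\{\tau>0\,:\,\F(\oo,\tau)\ne\emptyset\}.
\end{equation}
No classical solution of \eqref{Bint} exists for $\tau<\La(\oo)$. Henrot and Shahgholian \cite{HS} showed that, if $\oo$ is convex and of class $C^1$, a classical solution exists for every $\tau\ge\La(\oo)$.

\medskip
Flucher and Rumpf \cite{FR} asked whether $\La(\oo)\ge\La(\oo^*)$, where $\oo^*$ is a ball with the volume of $\oo$. Bianchini and Salani \cite{BS} proved a Brunn-Minkowski inequality for $\La$ on convex domains of class $C^1$, and deduced that balls minimize $\La$ in this class when the mean width is fixed. They conjectured that the same is true when the volume is fixed, which is a stronger statement.

Daners and Kawohl \cite{DK} later used Schwarz symmetrization to prove the volume inequality for another threshold, the one at which the associated energy functional acquires a nontrivial minimizer. That threshold differs from $\La$ already for the disc. The best volume bounds for $\La$ that we know of are due to Djit\'e and Seck \cite{DS} and concern $p=2$. They are $\La(\oo)\ge0.9142\,\La(\oo^*)$ for planar convex domains of class $C^1$ and, for $N\geq3$, a bound of the same form for classical solutions in smooth strictly star-shaped domains, with a factor $\kappa_N<1$ ($\kappa_3\approx0.65$). As recorded in \cite{DS}, the sharp inequality was open even for convex planar domains.

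Here we prove the conjecture of \cite{BS} for all $N$ and $p$, and we remove the convexity and regularity assumptions from the Brunn-Minkowski inequality. The precise statements follow.

\section{Main Results}

We set
\begin{equation}\label{gamma}
a=\frac{N-1}{p-1},\qquad
\gamma=\begin{cases}a^{a/(a-1)}&\text{if }p\ne N,\\ e&\text{if }p=N.\end{cases}
\end{equation}
The Bernoulli constant of a ball of radius $\rho$ is $\gamma/\rho$ (see \cite{BS}; the formula is also recovered in Section \ref{secFK}). We write $|\oo|$ for the volume of $\oo$ and $\omega_N$ for the volume of the unit ball. The principal result of the paper is a Faber-Krahn type inequality.

\begin{theorem}\label{FK}
Let $\oo$ be a bounded open convex subset of $\rn$. Then
\begin{equation}\label{fk}
\La(\oo)\ge\La(\oo^*)=\gamma\left(\frac{\omega_N}{|\oo|}\right)^{1/N},
\end{equation}
and the inequality is strict unless $\oo$ is a ball.
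\end{theorem}

By the Aleksandrov-Fenchel inequalities \cite{S}, balls have the largest volume among convex bodies with a given $k$-th intrinsic volume. Since larger balls have smaller Bernoulli constant, we obtain at once the following.

\begin{cor}\label{quer}
For each $k\in\{1,\dots,N\}$, balls are the only minimizers of $\La$ among bounded open convex sets with given $k$-th intrinsic volume.
\end{cor}

The case $k=N-1$ corresponds to a given perimeter. The weakest case, $k=1$, is the Urysohn type inequality of \cite[Corollary 2.2]{BS}.

The second result extends the inequality of \cite[Theorem 2.1]{BS}. The sets need not be convex, connected or regular.

\begin{theorem}\label{BM}
Let $\oo_0,\oo_1\subset\rn$ be bounded open sets, let $\la\in(0,1)$ and put $\oo_\la=(1-\la)\oo_0+\la\oo_1$. Then
\begin{equation}\label{bm}
\frac1{\La(\oo_\la)}\ge\frac{1-\la}{\La(\oo_0)}+\frac{\la}{\La(\oo_1)}.
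\end{equation}
\end{theorem}

As in \cite{BS}, the proof consists in adding subsolutions level by level. Brunn-Minkowski inequalities without convexity were obtained through viscosity methods by Crasta and Fragal\`a \cite{CF} for principal eigenvalues and by Akman \cite{Ak} for the $p$-capacity. Our argument is of the same kind.

In Theorem \ref{FK}, on the contrary, convexity cannot simply be dropped.

\begin{prop}\label{counter}
\emph{(i)} If $1<p<2N-1$, in particular if $p=2$, there is a spherical shell $\oo$ in which \eqref{Bint} has a classical solution for some $\tau<\La(\oo^*)$.

\emph{(ii)} There is a domain $\oo\subset\R^3$, homeomorphic to a ball, such that $\La(\oo)<\La(\oo^*)$ for all $p$ close enough to $1$.
\end{prop}

The proof of Theorem \ref{FK} uses no symmetrization. We regard the level sets of an optimal potential as an expanding family of convex bodies. Their volume is the first term of a chain of integrals, each of which grows at least at a rate given by the next one. The affine isoperimetric inequality allows us to close the chain and to compare it with the ordinary differential equations of the radial case. Differential inequalities along the level curves of planar capacitary functions go back to Longinetti \cite{Lo}.

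Section \ref{prelim} collects definitions and known facts, and Section \ref{lem} contains the chain of inequalities. Theorem \ref{BM} is proved in Section \ref{secBM}, Theorem \ref{FK} in Section \ref{secFK}, and Proposition \ref{counter} in Section \ref{secex}.

\section{Notation and Preliminaries}\label{prelim}

We put $n=N-1$. The open unit ball is denoted by $B$, the uniform probability measure on $S^{N-1}$ by $\mu$, and covariant differentiation on $S^{N-1}$ by $\nabla$. For the comparison principle, the strong maximum principle and the stability of $p$-harmonic and $p$-subharmonic functions under uniform limits we refer to \cite{HKM}.

The integral $\int_z^1(z/t)^a\,dt$ equals $(z-z^a)/(a-1)$ if $a\ne1$, and $z\log(1/z)$ if $a=1$. It follows that
\begin{equation}\label{maxg}
\int_z^1\Big(\frac zt\Big)^a dt\le\frac1\gamma\quad\text{for }0<z\le1,\qquad\text{with equality at }z=\frac a\gamma.
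\end{equation}

\subsection{Subsolutions}\label{subsol}
\begin{definition}
$\F(\oo,\tau)$ consists of the Lipschitz functions $v:\rn\to[0,1]$ such that:
\begin{enumerate}
\item $v=0$ outside $\oo$ and $\max v=1$;
\item $\Delta_pv\ge0$ weakly in $\oo\cap\{v<1\}$;
\item for every $\tau'>\tau$ there is $t<1$ such that $|Dv|\le\tau'$ a.e.\ in $\{v>t\}$.
\end{enumerate}
\end{definition}
This is the class used in \cite{HS,BS}, with the gradient condition on the free boundary read as an upper limit. If $u$ is a classical solution of \eqref{Bint}, extended by $1$ in $K$ and by $0$ outside $\oo$, then $(u-\ep)_+/(1-\ep)\in\F(\oo,\tau/(1-\ep))$ for $0<\ep<1$. Hence $\tau\ge\La(\oo)$.

By a theorem of Juutinen, Lindqvist and Manfredi \cite{JLM}, a Lipschitz function $v$ satisfies $\Delta_pv\ge0$ weakly in an open set if and only if the following holds at each point $x$ of that set: $\Delta_p\varphi(x)\ge0$ whenever $\varphi\in C^2$ touches $v$ from above at $x$ and $D\varphi(x)\ne0$. It is enough to consider strict touching. No such $\varphi$ exists at a zero of a nonnegative function, so the elements of $\F(\oo,\tau)$ are $p$-subharmonic in the whole of $\{v<1\}$. Therefore
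\begin{equation}\label{monot}
\oo\subseteq\oo'\quad\Longrightarrow\quad\La(\oo)\ge\La(\oo').
\end{equation}
Comparison with balls gives $0<\La(\oo)<\infty$.

If $\tau>\La(\oo)$, there are $v\in\F(\oo,\tau)$ and $t\in(0,1)$ such that
\begin{equation}\label{good}
\max\{v,t\}\text{ is $\tau$-Lipschitz and }\{v=1\}\text{ has interior points}.
\end{equation}
Indeed, it suffices to pick $\tilde v\in\F(\oo,\tilde\tau)$ with $\tilde\tau<\tau$ and to put $v=\min\{\tilde v/(1-\ep),1\}$ with $\ep$ small.

\subsection{Convex potentials}
\begin{definition}
Let $\oo$ be bounded, open and convex. A \emph{convex potential} of $\oo$ is a continuous function $u:\rn\to[0,1]$ with convex superlevel sets, such that $\{u>0\}=\oo$, $\max u=1$ and $\Delta_pu=0$ in $\{0<u<1\}$.
\end{definition}
Let $K\subset\oo$ be compact and convex, with interior points. The $p$-capacitary function of $\oo\setminus K$ is the continuous function which is $p$-harmonic in $\oo\setminus K$, equal to $1$ on $K$ and to $0$ outside $\oo$. Lewis \cite[Theorem 1]{L} proved that it is a convex potential, that in $\oo\setminus K$ it is real analytic with nonvanishing gradient, and that its level surfaces there have positive principal curvatures.

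Every convex potential $u$ has the same properties in $\{0<u<1\}$, because $\min\{u/t,1\}$ is the $p$-capacitary function of $\oo\setminus\{u\ge t\}$ for each $t\in(0,1)$.

\subsection{The support function of a convex potential}\label{supp}
Given a convex potential $u$, put $w=1-u$ and $K_s=\{w\le s\}$ for $0<s<1$. Let $h(\theta,s)$, $\theta\in S^{N-1}$, be the support function of $K_s$. It is smooth on $S^{N-1}\times(0,1)$, and we write
$$
f=h_s,\qquad b=\nabla^2h+hI.
$$
The $n\times n$ matrix $b$ is positive definite. Its eigenvalues are the principal radii of curvature of $\bd K_s$ at the point $x(\theta,s)=h\theta+\nabla h$ where the outer normal is $\theta$. Since $w(x(\theta,s))=s$ and $x_s=f\theta+\nabla f$, we have
\begin{equation}\label{grad}
f>0,\qquad Dw(x(\theta,s))=\frac\theta f.
\end{equation}
In these variables the $p$-Laplace equation reads (see \cite{CS1,LS})
\begin{equation}\label{eq}
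f_s=\frac an\,f^2\tr b^{-1}+\langle b^{-1}\nabla f,\nabla f\rangle.
\end{equation}
To check this, differentiate \eqref{grad} along a vector $\zeta\perp\theta$ and with respect to $s$:
$$
D^2w\,b\zeta=\frac\zeta f-\frac{\langle\nabla f,\zeta\rangle}{f^2}\,\theta,\qquad
D^2w\,(f\theta+\nabla f)=-\frac{f_s}{f^2}\,\theta.
$$
Thus the trace of $D^2w$ on $\theta^\perp$ is $f^{-1}\tr b^{-1}$, and $\langle D^2w\,\theta,\theta\rangle=f^{-3}(\langle b^{-1}\nabla f,\nabla f\rangle-f_s)$. The equation $\Delta_pw=0$ says that the first quantity plus $p-1$ times the second is zero, which is \eqref{eq}.

\subsection{Curvature functions}
For $0\le k\le n$, let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues $b_1,\dots,b_n$ of $b$, divided by $\binom nk$. The inequalities of Maclaurin and Newton give
\begin{equation}\label{newton}
\sigma_k\ge(\det b)^{k/n},\qquad \frac1n\tr b^{-1}=\frac{\sigma_{n-1}}{\sigma_n}\ge\frac{\sigma_{k-1}}{\sigma_k}\qquad(1\le k\le n).
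\end{equation}
The matrices $E_k=(\bd\sigma_k/\bd b_{ij})$, $1\le k\le n$, satisfy
\begin{equation}\label{Ek}
\operatorname{div}E_k=0,\qquad\tr E_k=k\sigma_{k-1},\qquad E_k\le\sigma_k\,b^{-1}.
\end{equation}
The first identity is classical: see \cite{CY} for $k=n$, and for the other $k$ replace $h$ by $h+t$ and expand in powers of the constant $t$. The other two relations are seen by diagonalizing $b$; the last one amounts to $b_i\,\bd\sigma_k/\bd b_i\le\sigma_k$.

We shall also use the affine isoperimetric inequality of Blaschke and Santal\'o \cite[Section 10.5]{S}. For a smooth convex body $K$ with positive definite matrix of radii $b$, it states that
\begin{equation}\label{aff}
\left(\int(\det b)^{\frac N{N+1}}\,d\mu\right)^{N+1}\le\left(\frac{|K|}{\omega_N}\right)^{N-1}.
\end{equation}

\section{Two auxiliary lemmas}\label{lem}

In this section $u$ is a convex potential and we use the notation of \S\ref{supp}. For $0<s<1$ we define
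$$
M_0(s)=\frac{|K_s|}{\omega_N},\qquad M_j(s)=\int f^j\sigma_{N-j}\,d\mu\quad(1\le j\le N),
$$
and we put $c_j=N-j+ja$.

\begin{lemma}\label{chain}
$M_j'\ge c_jM_{j+1}$ for $j=0,\dots,n$.
\end{lemma}
\begin{proof}
By the coarea formula and \eqref{grad},
$$
M_0'=\frac1{\omega_N}\int_{\bd K_s}\frac{d\mathscr H^{N-1}}{|Dw|}=N\int f\det b\,d\mu=c_0M_1.
$$
Let $1\le j\le n$ and $k=N-j$, so that $1\le k\le n$. We have $\bd_s\sigma_k=\tr\big(E_k(\nabla^2f+fI)\big)$. Integrating by parts with \eqref{Ek} and then inserting \eqref{eq}, we find
\begin{align*}
M_j'&=\int\Big(jf^{j-1}f_s\,\sigma_k-jf^{j-1}\langle E_k\nabla f,\nabla f\rangle+kf^{j+1}\sigma_{k-1}\Big)d\mu\\
&=\int f^{j+1}\Big(\frac{ja}n\,\sigma_k\tr b^{-1}+k\sigma_{k-1}\Big)d\mu
+j\int f^{j-1}\big\langle(\sigma_kb^{-1}-E_k)\nabla f,\nabla f\big\rangle\,d\mu.
\end{align*}
The last integral is nonnegative by \eqref{Ek}. By \eqref{newton}, the preceding one is at least $(ja+k)\int f^{j+1}\sigma_{k-1}\,d\mu=c_jM_{j+1}$.
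\end{proof}

The chain stops at $M_N=\int f^N d\mu$. To close it we use the geometric means
$$
G(s)=\exp\int\log f\,d\mu,\qquad Q(s)=\exp\Big(\frac1n\int\log\det b\,d\mu\Big).
$$
Up to normalization, $-\log Q$ is the entropy used in the study of the Gauss curvature flow \cite{Ch}.

\begin{lemma}\label{means}
$G'\ge aG^2/Q$, and $M_j\ge G^jQ^{N-j}$ for $j=0,\dots,N$.
\end{lemma}
\begin{proof}
By \eqref{eq}, the arithmetic-geometric mean inequality and Jensen's inequality,
$$
\frac{G'}G=\int\frac{f_s}f\,d\mu\ge a\int f(\det b)^{-1/n}\,d\mu\ge a\,\frac GQ.
$$
For $j\ge1$, \eqref{newton} and Jensen's inequality give
$$
M_j\ge\int f^j(\det b)^{(N-j)/n}\,d\mu\ge G^jQ^{N-j}.
$$
Finally, Jensen's inequality shows that the left-hand side of \eqref{aff} is at least $Q^{nN}$. Hence $Q^N\le M_0$.
\end{proof}

\section{Proof of Theorem \ref{BM}}\label{secBM}

Write $\la_0=1-\la$ and $\la_1=\la$. The Minkowski combination of two functions $v_i\in\F(\oo_i,\tau_i)$, $i=0,1$, is
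$$
v_\la(x)=\max\big\{\min\{v_0(x_0),v_1(x_1)\}\,:\,\la_0x_0+\la_1x_1=x\big\}.
$$
It takes values in $[0,1]$, attains the value $1$ and vanishes outside $\oo_\la$.

\begin{lemma}\label{sum}
\emph{(i)} Let $t\in[0,1)$. If $\max\{v_i,t\}$ is $L_i$-Lipschitz for $i=0,1$, then $\max\{v_\la,t\}$ is $L$-Lipschitz, where $1/L=\la_0/L_0+\la_1/L_1$. In particular, $v_\la$ is Lipschitz.

\emph{(ii)} $\Delta_pv_\la\ge0$ in $\{v_\la<1\}$.
\end{lemma}

For capacitary functions, (ii) is due to Colesanti and Salani \cite{CS1} in the convex case and to Akman \cite{Ak} in general. To treat Lipschitz subsolutions we approximate the minimum by a mean, in the spirit of \cite{CuS}, and argue as in the convex envelope method of \cite{ALL}.

\begin{proof}
(i) Let $(x_0,x_1)$ be an optimal pair for $x$, and let $y\in\rn$. The points $x_i+(L/L_i)y$ form an admissible pair for $x+y$. Hence $\max\{v_\la(x+y),t\}\ge\max\{v_\la(x),t\}-L|y|$.

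(ii) Let $\varphi\in C^2$ touch $v_\la$ strictly from above at $\bar x$, with $v_\la(\bar x)<1$ and $D\varphi(\bar x)\ne0$. Then $v_\la(\bar x)>0$. Choose $c>0$ and a closed ball $Z$ centered at $\bar x$ such that $c\le\varphi\le1-c$ and $|D\varphi|\ge c$ in $Z$, and $v_\la<\varphi$ in $Z\setminus\{\bar x\}$. For $q>0$ put
$$
U_i=e^{-qv_i},\qquad W_q(y_0,y_1)=-\frac1q\log\big(\la_0U_0(y_0)+\la_1U_1(y_1)\big).
$$
With $C=-\log\min\{\la_0,\la_1\}$, we have
$$
0\le W_q(y_0,y_1)-\min\{v_0(y_0),v_1(y_1)\}\le C/q.
$$

Let $m_q$ be the supremum of $W_q(y_0,y_1)-\varphi(\la_0y_0+\la_1y_1)$ over the pairs with $\la_0y_0+\la_1y_1\in Z$. Then $0\le m_q\le C/q$. A pair outside $\oo_0\times\oo_1$ gives at most $C/q-c$, so for large $q$ the supremum is attained at some pair $(x_0,x_1)$, depending on $q$. The point $x^q=\la_0x_0+\la_1x_1$ satisfies $(v_\la-\varphi)(x^q)\ge-C/q$. Thus $x^q\to\bar x$ as $q\to\infty$. Setting $\psi=e^{-q(\varphi+m_q)}$, we conclude that, for large $q$, the function
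\begin{equation}\label{locmin}
\la_0U_0(y_0)+\la_1U_1(y_1)-\psi(\la_0y_0+\la_1y_1)
\end{equation}
has a local minimum, equal to $0$, at $(x_0,x_1)$.

We claim that $v_i(x_i)<1$ for $i=0,1$ and large $q$. Put $\xi=D\psi(x^q)\ne0$. Freezing one variable in \eqref{locmin}, we see that $U_i$ is touched from below at $x_i$ by a function with gradient $\xi$. Therefore
$$
q\operatorname{Lip}(v_i)\,U_i(x_i)\ge|\xi|\ge qc\,e^{-q(1-c)-C}.
$$
For large $q$ this gives $U_i(x_i)>e^{-q}$, as claimed.

Let $A=I+(p-2)\,\xi\otimes\xi/|\xi|^2$, a positive definite matrix. If $\phi\in C^2$ and $\chi=e^{-q\phi}$ has gradient $\xi$ at some point, then at that point
\begin{equation}\label{transf}
\Delta_p\phi\ge0\quad\Longleftrightarrow\quad\tr(AD^2\chi)\le(p-1)\frac{|\xi|^2}\chi.
\end{equation}
We apply the theorem on sums \cite[Theorem 3.2]{CIL} to \eqref{locmin}. Let $Y$ be the Hessian of $\psi(\la_0y_0+\la_1y_1)$ at $(x_0,x_1)$. For every $\eta>0$ the theorem provides symmetric matrices $X_0,X_1$ such that $(\xi,X_i)$ belongs to the closed second order subjet of $U_i$ at $x_i$ and
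$$
\begin{pmatrix}\la_0X_0&0\\0&\la_1X_1\end{pmatrix}\ge Y-\eta Y^2.
$$
Since $v_i$ is $p$-subharmonic near $x_i$ and $\xi\ne0$, \eqref{transf} and continuity yield
$$
\tr(AX_i)\le(p-1)\frac{|\xi|^2}{U_i(x_i)}.
$$
Put $t_i=U_i(x_i)/\psi(x^q)$, so that $\la_0t_0+\la_1t_1=1$. Testing the matrix inequality on the vectors $(t_0y,t_1y)$ gives $D^2\psi(x^q)\le\sum_i\la_it_i^2X_i+O(\eta)I$, for fixed $q$. We multiply by $A$, take the trace and let $\eta\to0$:
$$
\tr\big(AD^2\psi(x^q)\big)\le(p-1)|\xi|^2\sum_i\frac{\la_it_i^2}{U_i(x_i)}=(p-1)\frac{|\xi|^2}{\psi(x^q)}.
$$
By \eqref{transf}, $\Delta_p\varphi(x^q)\ge0$. Letting $q\to\infty$ we get $\Delta_p\varphi(\bar x)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BM}]
Take $\tau_i>\La(\oo_i)$ and $v_i\in\F(\oo_i,\tau_i)$ satisfying \eqref{good}. We may use the same $t$ for both functions. By Lemma \ref{sum}, $v_\la\in\F(\oo_\la,\tau_\la)$ with $1/\tau_\la=\la_0/\tau_0+\la_1/\tau_1$. Hence $\La(\oo_\la)\le\tau_\la$, and \eqref{bm} follows as $\tau_i\downarrow\La(\oo_i)$.
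\end{proof}

\section{The Faber-Krahn inequality for the Bernoulli constant}\label{secFK}

We first show that in a convex set the infimum \eqref{defLa} is attained by a convex potential. For domains of class $C^1$ this follows from \cite{HS} and \cite[Lemma 4.1]{BS}. The proof below uses the quasi-concave envelope, as in \cite{CS2}, and needs no regularity of $\bd\oo$.

\begin{lemma}\label{optimal}
Every bounded open convex set $\oo$ has a convex potential $u$ with $|Du|\le\La(\oo)$.
\end{lemma}
\begin{proof}
Let $\tau>\La(\oo)$ and let $v,t$ satisfy \eqref{good}. Put $v^{(0)}=v$, and let $v^{(m+1)}$ be the Minkowski combination of $v^{(m)}$ with itself for $\la=1/2$. By Lemma \ref{sum} and the convexity of $\oo$, these functions belong to $\F(\oo,\tau)$, are equi-Lipschitz and satisfy \eqref{good} with the same $t$. They increase with $m$, so they converge uniformly to a function $v^*\in\F(\oo,\tau)$ satisfying \eqref{good}. Moreover $v^*(\frac{x+y}2)\ge\min\{v^*(x),v^*(y)\}$, so the compact set $K=\{v^*=1\}\subset\oo$ is convex.

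Let $u_\tau$ be the $p$-capacitary function of $\oo\setminus K$, and use for it the notation of \S\ref{supp}. By comparison $u_\tau\ge v^*$, whence
$$
K_s\supseteq K+\frac s\tau\,\overline B\qquad\text{for }0<s<1-t.
$$
By \eqref{eq}, $h(\theta,\cdot)$ is convex, and as $s\to0$ it tends to the support function of $K$ at $\theta$. The inclusion then gives $h_s\ge1/\tau$ for small $s$, and by convexity for all $s$. By \eqref{grad}, $u_\tau$ is $\tau$-Lipschitz.

Along a sequence $\tau\downarrow\La(\oo)$, the functions $u_\tau$ converge uniformly to a $\La(\oo)$-Lipschitz function $u$. It has convex superlevel sets, vanishes outside $\oo$, has maximum $1$ and is $p$-harmonic in the connected set $\oo\setminus\{u=1\}$. By the strong maximum principle $u>0$ in $\oo$.
\end{proof}

The radial case explains the next proof. If the sets $K_s$ are concentric balls of radius $R(s)$, then \eqref{eq} reduces to the system $R'=g$, $g'=ag^2/R$. In general we shall construct two functions with $R'\ge g$ and $g'=ag^2/R$, such that $R$ never exceeds the radius of $\oo^*$.

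\begin{proof}[Proof of Theorem \ref{FK}]
Let $\tau=\La(\oo)$ and $\rho=(|\oo|/\omega_N)^{1/N}$. We apply Section \ref{lem} to the potential of Lemma \ref{optimal}. By \eqref{grad}, $G\ge1/\tau$.

\smallskip
\emph{Step 1: a lower bound for the volume.} Put $\alpha_0=1$ and
$$
\alpha_j(s)=c_0\cdots c_{j-1}\frac{(1-s)^j}{j!}\quad(1\le j\le n),\qquad V(s)=\sum_{j=0}^n\alpha_j(s)M_j(s).
$$
Since $\alpha_{j+1}'=-c_j\alpha_j$, Lemma \ref{chain} gives
\begin{equation}\label{Vprime}
V'\ge c_n\alpha_nM_N.
\end{equation}
If $1-s$ is replaced by $T-s$, with $T<1$, the same computation shows that the resulting sum is nondecreasing on $(0,T]$. Its value at $T$ is $M_0(T)\le\rho^N$. Letting $T\to1$ with $s$ fixed, we obtain
\begin{equation}\label{Vbound}
V(s)\le\rho^N\qquad\text{for }0<s<1.
\end{equation}

\smallskip
\emph{Step 2: an effective radius.} For $0<s<1$ and $y,r>0$ let
$$
P(s,y,r)=\sum_{j=0}^n\alpha_j(s)\,y^jr^{N-j}.
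$$
Clearly $r^N\le P$ and $0<rP_r\le NP$. From $c_j=ja+N-j$ and $\alpha_{j+1}'=-c_j\alpha_j$ we get the identity
\begin{equation}\label{ident}
P_s+\frac{ay^2}rP_y+yP_r=c_n\alpha_n\,y^N.
\end{equation}
As a function of $r$, $P$ increases from $0$ to $\infty$. Hence the equation
$$
P\big(s,y,\mathcal R(s,y)\big)=V(s)
$$
defines a smooth positive function $\mathcal R$ on $(0,1)\times(0,\infty)$, and $\mathcal R\le\rho$ by \eqref{Vbound}. Lemma \ref{means} gives $V\ge P(s,G,Q)$, that is, $\mathcal R(s,G)\ge Q$. Using the same lemma again,
\begin{equation}\label{super}
G'\ge\frac{aG^2}{\mathcal R(s,G)}.
\end{equation}

Fix $0<\ep<T<1$ and let $g$ solve
$$
g'=\frac{ag^2}{\mathcal R(s,g)},\qquad g(\ep)=\frac1\tau.
$$
The solution is increasing. By \eqref{super} and the comparison principle for scalar ordinary differential equations, $g\le G$ for $s\ge\ep$ as long as $g$ exists. So $g$ is defined on $[\ep,T]$.

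Put $R(s)=\mathcal R(s,g(s))$. Differentiating $V=P(s,g,R)$ and using \eqref{ident}, we find
$$
V'=c_n\alpha_ng^N+P_r\,(R'-g).
$$
By \eqref{Vprime}, the bound $g\le G$ and Lemma \ref{means}, it follows that $P_r\,(R'-g)\ge c_n\alpha_n(M_N-G^N)\ge0$. Since $RP_r\le NV\le N\rho^N$, we arrive at
\begin{equation}\label{Rprime}
\frac{R'-g}R\ge\delta(s):=\frac{c_n\alpha_n(s)}{N\rho^N}\big(M_N(s)-G(s)^N\big)\ge0.
\end{equation}
The continuous function $\delta$ does not depend on $\ep$ or $T$.

\smallskip
\emph{Step 3: integration.} Let $z(s)=(g(s)/g(T))^{1/a}$ and $z_0=z(\ep)$. Then $z$ increases from $z_0$ to $1$, and
$$
\frac{z'}z=\frac gR,\qquad g=\frac1\tau\Big(\frac z{z_0}\Big)^a.
$$
Inequality \eqref{Rprime} says that $(\log(R/z))'\ge\delta$. As $R(T)\le\rho$, we deduce that
$$
1+\int_s^T\delta\le\exp\int_s^T\delta\le\frac{\rho\,z(s)}{R(s)}=\frac{\rho\,z'(s)}{g(s)}=\tau\rho\,\Big(\frac{z_0}{z(s)}\Big)^az'(s).
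$$
We integrate over $[\ep,T]$ and use \eqref{maxg}:
$$
T-\ep+\int_\ep^T(s-\ep)\,\delta(s)\,ds\le\tau\rho\int_{z_0}^1\Big(\frac{z_0}t\Big)^adt\le\frac{\tau\rho}\gamma.
$$
Letting $\ep\to0$ and $T\to1$, we conclude that
\begin{equation}\label{final}
\La(\oo)\ge\frac\gamma\rho\left(1+\int_0^1s\,\delta(s)\,ds\right).
\end{equation}

\smallskip
\emph{Step 4: balls and the equality case.} By the equality case of \eqref{maxg}, $\int_a^\gamma(a/t)^adt=1$. Hence the radial $p$-harmonic function
\begin{equation}\label{radial}
u(x)=1-\int_a^{|x|}\Big(\frac at\Big)^adt,\qquad a\le|x|\le\gamma,
\end{equation}
solves \eqref{Bint} in $\gamma B$ with $\tau=1$. By scaling and \eqref{final}, a ball of radius $\rho$ has Bernoulli constant exactly $\gamma/\rho$. Thus \eqref{final} implies \eqref{fk}.

If equality holds in \eqref{fk}, then $\delta\equiv0$. This means that $\int f^Nd\mu=\exp\int\log f^Nd\mu$ for every $s$, so $f$ does not depend on $\theta$. By \eqref{eq}, neither does $\tr b^{-1}$. Each $\bd K_s$ is then a closed convex hypersurface of constant mean curvature, hence a sphere by Aleksandrov's theorem. Being the increasing union of the balls $K_s$, the bounded open set $\oo$ is a ball.
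\end{proof}

\section{Non-convex domains}\label{secex}

\begin{proof}[Proof of Proposition \ref{counter}]
(i) The assumption $p<2N-1$ means $a>1/2$, so we can choose $r_1$ with $\max\{0,1-a\}<r_1<a$. The integral $\int_0^{r_1}(r_1/t)^adt$ is infinite if $a\ge1$, and equals $r_1/(1-a)>1$ if $a<1$. Hence there is $r_0\in(0,r_1)$ with $\int_{r_0}^{r_1}(r_1/t)^adt=1$. Put
$$
\oo=\{r_0<|x|<\gamma\},\qquad K=\{r_1<|x|<a\}.
$$
Define $u$ by \eqref{radial} for $a\le|x|\le\gamma$, and by
$$
u(x)=1-\int_{|x|}^{r_1}\Big(\frac{r_1}t\Big)^adt\qquad\text{for }r_0\le|x|\le r_1.
$$
Then $(u,K)$ is a classical solution of \eqref{Bint} with $\tau=1$. The radius of $\oo^*$ is smaller than $\gamma$, so $\La(\oo^*)>1$.

(ii) Ferone, Nitsch and Trombetti \cite[Theorem 1.1]{FNT} constructed domains in $\R^3$ of class $C^{1,1}$, diffeomorphic to a ball and of arbitrarily small volume, whose principal curvatures satisfy $|\kappa_1+\kappa_2|\le2$ almost everywhere. Fix such a domain $E$ with $|E|<\omega_3$, and let $d=\dist(\cdot,E)$. For small $\eta>0$, the set $\oo=\{d<\eta\}$ is homeomorphic to a ball and $\rho=(|\oo|/\omega_3)^{1/3}<1$. Moreover, in $\{0<d<\eta\}$ the function $d$ is of class $C^{1,1}$ and
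$$
\Delta d=\frac{\kappa_1}{1+\kappa_1d}+\frac{\kappa_2}{1+\kappa_2d}\le2\quad\text{a.e.}
$$
Consider
$$
v=\frac{(e^{-ad}-e^{-a\eta})_+}{1-e^{-a\eta}}.
$$
Since $a(p-1)=2$, in $\{0<d<\eta\}$ the function $\Delta_pv$ is a positive multiple of $e^{-2d}(2-\Delta d)\ge0$. Therefore $\La(\oo)\le a/(1-e^{-a\eta})$, while $\La(\oo^*)=\gamma/\rho>a/\rho$. The conclusion holds as soon as $1-e^{-a\eta}\ge\rho$, which is the case for $p$ close to $1$.
\end{proof}

\begin{remark}
By \eqref{monot}, the shell $\oo$ in (i) satisfies $\La(\oo)=\La(\gamma B)=1$. For $\oo_0=\oo$ and $\oo_1=\gamma B$ we have $\oo_\la\subseteq\gamma B$, so equality holds in \eqref{bm} although the two sets are not homothetic. Hence the description of the equality case given in \cite{BS} for convex domains does not carry over to arbitrary open sets, and we do not characterize equality in that generality. We also leave open whether \eqref{fk} holds for all star-shaped domains, or for all simply connected planar domains.
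\end{remark}

\end{document}
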